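\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{lemW}{Lemma W}
\newtheorem*{lemF}{Lemma F}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Pr}{\operatorname{Prob}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Localization for sparse band matrices]{Eigenvector localization on the scale $W^2$ for sparse random band matrices}
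\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Hermitian Gaussian block band matrices of width $W$ in which each off-diagonal entry is retained with probability $p$. It is shown that the resolvent and the eigenvectors decay exponentially on the scale $W^2$, with constants independent of $p$, down to matrices with a bounded mean number of nonzero entries per row. An arbitrary bounded band matrix may be added. The same holds for a class of real and complex ensembles whose entries have further atoms. The proof shows that a Riesz energy of the conditional law of a single reflection coefficient contracts as the matrix is revealed.
\end{abstract}
\maketitle

\section{Introduction}

Numerical and field theoretic work \cite{CMI,FM} predicts that a random band matrix of width $W$ has localization length of order $W^2$. Schenker \cite{Sch} gave the first polynomial upper bound, $W^8$, and Drogin \cite{Dro} recently reached the exponent $2$. These proofs, and those in between, change variables in the space of $W\times W$ blocks, and so require a joint density for the entries of a block. Each site must then be coupled at random to about $W$ others. In the disordered wires that band matrices are meant to describe, a site has only a few neighbors, however large the cross section.

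Here the bound $W^2$ is proved at every density of couplings, from the full band down to bounded mean degree. Let $N=nW$, and divide $\{1,\ldots,N\}$ into consecutive blocks $B_1,\ldots,B_n$ of size $W$. A pair of distinct sites in the same block or in adjacent blocks is called a \emph{bond}. Let
\begin{equation}\label{eq:model}
X=A+sY,\qquad Y_{aa}=v_a,\qquad Y_{ab}=\overline{Y_{ba}}=\chi_{ab}\,g_{ab}\quad\text{for bonds } a<b,
\end{equation}
the other entries of $Y$ being zero. Here $A$ is any deterministic Hermitian block tridiagonal matrix. The families $(v_a)$, $(g_{ab})$, $(\chi_{ab})$ are independent and each is i.i.d., with $\chi_{ab}=1$ with probability $p\in(0,1]$ and $\chi_{ab}=0$ otherwise. We fix a constant $K$ and suppose that
\begin{equation}\label{eq:size}
\norm A\le K,\qquad 0<s\le K,\qquad ps^2W\le K .
\end{equation}
The usual normalization, in which each row of $sY$ has off-diagonal variance of order one, is $ps^2W=1$. Two classes of distributions are treated. We write $\ip z=1+|z|$.
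\begin{itemize}
\item[(G)] $v_a$ is a standard real Gaussian and $g_{ab}$ is a standard complex Gaussian.
\item[(P)] For some $\beta>6$, $v_a$ has a centered $C^4$ density $h\asymp\ip v^{-\beta}$ with $|h^{(j)}|\le Ch$ for $j\le4$, and $g_{ab}$ has a centered law $\nu$ on $\C$ or on $\R$ with
\[
\nu\ge c\ip z^{-\beta}\di z,\qquad \nu\{z':|z'-z|\le1\}\le C\ip z^{-\beta}.
\]
In the real case $A$ is taken real as well.
\end{itemize}

\begin{thm}\label{thm:resolvent}
Let $X$ be given by \eqref{eq:model} and \eqref{eq:size}, with distributions as in \textup{(G)} or \textup{(P)}, and put
\[
\xi=\frac{W}{ps^2},\qquad\text{so that}\quad \xi=W^2\quad\text{when}\quad ps^2W=1.
\]
For $\Lambda>0$ and $q\in(0,1)$ there are $C<\infty$ and $c>0$ such that
\begin{equation}\label{eq:resolvent}
\E\,\big|(X-\lambda)^{-1}(x,y)\big|^q\le Cs^{-q}\,\e^{-c|x-y|/\xi}
\end{equation}
for all $\lambda\in[-\Lambda,\Lambda]$ and all $x,y$. The constants depend only on $q,\Lambda,K$ and the laws of $v_a$ and $g_{ab}$.
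\end{thm}

\begin{thm}[Eigenvector localization]\label{thm:eigenvector}
In the same setting the eigenvalues $\lambda_j$ of $X$ are almost surely simple, and the normalized eigenvectors $\varphi_j$ satisfy
\begin{equation}\label{eq:eigenvector}
\E\sum_{|\lambda_j|\le\Lambda}|\varphi_j(x)\varphi_j(y)|\le Cs^{-1}\e^{-c|x-y|/\xi}.
\end{equation}
\end{thm}

\begin{rems}~
\begin{enumerate}
\item Take $s=1$ and $p=d/W$ with $d$ fixed. A row of $Y$ then has about $3d$ nonzero off-diagonal entries on average, and the right side of \eqref{eq:eigenvector} is $C\e^{-c|x-y|/W^2}$, with no prefactor depending on $W$.
\item At the other extreme, $p=1$, $s=W^{-1/2}$ and $A=0$ give the Gaussian block band ensemble. For its periodic version the bulk eigenvectors are delocalized when $W\ge N^{1/2+\epsilon}$ \cite{YY}. In this sense the exponent $2$ is optimal.
\item No structure is required of $A$. It may be a lattice Laplacian on a wire of any cross section, with or without a magnetic field. By conditioning, it may be random and independent of $Y$.
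\item In (P) the law $\nu$ may have atoms. For instance, it may give mass $1-\epsilon$ to $\{\pm1\}$ for any fixed $\epsilon>0$.
\item By Markov's inequality, with probability at least $1-1/N$ every eigenvector with $|\lambda_j|\le\Lambda$ obeys $|\varphi_j(y)|\le Cs^{-1}N^4\e^{-c|y-x_j|/\xi}$, where $x_j$ maximizes $|\varphi_j|$.
\end{enumerate}
\end{rems}

\subsection{Sketch of the proof}
As in \cite{Sch}, we combine an a priori bound with an estimate on fluctuations, and we keep the names used there for these two ingredients. Put $G=(X-\lambda)^{-1}$, and let $G_{\{x,y\}}$ be its principal submatrix on $\{x,y\}$.

\begin{lemW}
$\Pr(s\norm{G_{\{x,y\}}}>\tau)\le C/\tau$ for all $\tau>0$.
\end{lemW}

For $x\ne y$, place absorbers at these two sites and define
\begin{equation}\label{eq:r}
L=X-\lambda-\im s(P_x+P_y),\qquad r=1+2\im s\,L^{-1}(x,x),
\end{equation}
where $P_x$ projects on the basis vector $\mathbf e_x$. If $\psi=L^{-1}\mathbf e_x$, the imaginary part of $\ip{\psi,L\psi}$ gives $\Im\psi(x)=s|\psi(x)|^2+s|\psi(y)|^2$. Therefore
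\begin{equation}\label{eq:T}
T:=1-|r|^2=4s^2|L^{-1}(y,x)|^2 .
\end{equation}
Thus $r$ is a reflection coefficient at $x$, and $T$ is the probability of transmission to $y$.

\begin{lemF}
$\E\,T^{1/2}\le C\e^{-c|x-y|/\xi}$ for $|\lambda|\le\Lambda$.
\end{lemF}

To prove Lemma F we reveal $X$ from left to right. Let $\F_k$ be generated by the rows in $B_1\cup\dots\cup B_k$, and set
\begin{equation}\label{eq:energy}
\mathcal E_k=\sum_{m\ge1}m^{-3/2}\Big(1-\big|\E(r^m\mid\F_k)\big|^2\Big).
\end{equation}
If $r$ were unimodular, this would be comparable to the mean of $|r-r'|^{1/2}$ for two conditionally independent copies of $r$. Each conditional moment is a martingale, so $\mathcal E_k$ is a supermartingale, whose mean decrement is a weighted sum of variances. We show that over any two consecutive blocks it loses, on average, a fraction of order $ps^2$ of its value. There are three steps.

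First, whatever has been revealed, there is an explicit rank one direction in the entries of the next two blocks along which the derivative of $r$ is a known quadratic polynomial in $r$ (\S\ref{sec:reflection}). Its Hilbert--Schmidt norm is of order one, even if the revealed part is close to resonance.

Second, we integrate by parts in that direction (\S\ref{sec:fluctuations}). This bounds the variances from below by second differences of the moment sequence, and an elementary inequality compares those with $\mathcal E_k$. For sparse matrices the step appears illegitimate, since the law of each entry is almost entirely an atom at zero. But $r^m$ is a special function of the entries. In each complex Hermitian $2\times2$ principal submatrix it solves the iterated wave equation
\begin{equation}\label{eq:wave}
(\partial_{aa}\partial_{bb}-\partial_{ab}\partial_{ba})^2\,r^m=0 .
\end{equation}

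Third, \eqref{eq:wave} transfers the smoothness of the diagonal entries to the off-diagonal ones (\S\ref{sec:ensembles}). In the Gaussian case the atom may be replaced, without error, by a linear combination of two Gaussian densities. For (P), analyticity in a tube plays the same role.

Section \ref{sec:axioms} isolates the assumptions on $X$ and derives the theorems from the two lemmas.

\subsection{Remarks on the literature and open problems}
The exponent $8$ of \cite{Sch} was lowered to $7$ by Peled, Schenker, Shamis and Sodin \cite{PSSS}, and to $4$ by Chen and Smart \cite{CS} and by Cipolloni, Peled, Schenker and Shapiro \cite{CPSS}. Goldstein \cite{Gol} announced the scale $W^2$ up to logarithms for a Gaussian model. The closest earlier result is that of Drogin \cite{Dro}, who proves the scale $W^2$ for real block band matrices in which every entry of every block has a positive $C^2$ density, with a bound on the second derivative of its logarithm. He lists singular entry distributions among the open questions. Yin \cite{Yin} studies the localization scale of the block Anderson model, where the hopping is deterministic and the diagonal blocks are random matrices. Delocalization for $W\ge N^{1/2+\epsilon}$ is proved in \cite{YY,ER}, and eigenvalue statistics in the localized and critical regimes are studied in \cite{FZ,GR}. All of these works concern matrices with of order $W$ random entries per row. Sparse random hopping models were studied in the physics literature in \cite{FMS}.

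Several ideas below are borrowed. That fluctuations and an a priori bound together force decay is the principle of \cite{Sch}, where it is attributed to Aizenman. That the law of a boundary point cannot be nearly invariant under a noncompact family of M\"obius maps is the mechanism of Furstenberg \cite{Fur} and Ledrappier \cite{Led}. Scattering matrices are the traditional language for wires \cite{Bee}. Scattering between absorbing sites, as in \eqref{eq:r}, is also central to the recent preprint \cite{OAI} on the planar Anderson model. Equation \eqref{eq:wave} is a relative of Cayley's identity for determinants \cite{CSS}. The passage from resolvents to eigenvectors follows \cite{Aiz}. The contraction of \eqref{eq:energy} and the integration by parts across atoms appear to be new.

Only upper bounds on the localization length are proved here. At bounded degree a matching lower bound can be expected only at energies where the operator on the limiting tree has extended states.

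\begin{prob}
Is the localization length of order exactly $W^2$ at those energies?
\end{prob}

The argument uses randomness on every bond within two adjacent blocks, and \eqref{eq:wave} uses complex entries.

\begin{prob}
Extend Theorem \ref{thm:resolvent} to diluted matrices with triangular off-diagonal blocks, and to diluted real Gaussian matrices.
\end{prob}

\section{Band matrices}\label{sec:axioms}

In this section and the next two, $X$ is a Hermitian or real symmetric block tridiagonal matrix whose entries $X_{ab}$, $a\le b$, are independent. Write $X=A+U$ with $A=\E X$. Inner products are linear in the second argument.

\begin{ass}\label{ass:1}
$\norm A\le K$, and $\E|U_{ab}|^2+\E|U_{ab}|^4\le K/W$ for every bond. Moreover $U_{aa}=sv_a$, where $0<s\le K$, $\E v_a^4\le K$, and $v_a$ has a density bounded by $K/\ip v$.
\end{ass}

For an ordered bond $(a,b)$ we write the corresponding submatrix of $U$ as
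\[
M=\begin{pmatrix}U_{aa}&U_{ab}\\U_{ba}&U_{bb}\end{pmatrix}=\begin{pmatrix}v&z\\\bar z&v'\end{pmatrix}.
\]
In the complex case $\partial_z$ is the Wirtinger derivative. In the real case it denotes $\frac12\frac{\di}{\di z}$.

\begin{defn}
A \emph{resolvent function} of $M$ is a polynomial in a single quantity $\ip{\alpha,(M\oplus0-\mathcal K)^{-1}\alpha'}$. Here $\alpha,\alpha'$ are fixed vectors, and $\mathcal K$ is a fixed complex matrix, of any size at least $2$, with $\Im\mathcal K=(\mathcal K-\mathcal K^\dagger)/2\im>0$.
\end{defn}

A resolvent function is smooth, and it is bounded together with each of its derivatives.

\begin{ass}[Integration by parts]\label{ass:2}
There is $\kappa\ge W$ with the following properties.
\begin{enumerate}
\item For each site $a$ and each $P\in\{1,U_{aa},U_{aa}^2\}$ there is a function $\zeta_P$ of $U_{aa}$ with $\E|\zeta_P|^2\le\kappa$ and $\E(PF')=\E(\zeta_PF)$ for all smooth functions $F$ of $U_{aa}$ with $F,F'$ bounded.
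\item For each ordered bond and each $P=P_1P_2$, with $P_1\in\{1,v,z\}$ and $P_2\in\{1,v',z\}$, there is a function $\zeta_P$ of $M$ such that $\E(\zeta_P\mid v,v')=0$ and
\[
\E(P\,\partial_zF)=\E(\zeta_PF)\qquad\text{for all resolvent functions }F.
\]
It satisfies $\E|\zeta_P|^2\le\kappa$, and $\E|\zeta_P|^2\le\kappa/W$ if $z$ divides $P$.
\end{enumerate}
\end{ass}

Taking $F=1$ shows that $\E\zeta_P=0$ in (1) as well.

\begin{thm}\label{thm:band}
Under Assumptions \ref{ass:1} and \ref{ass:2}, Lemmas W and F and the conclusions of Theorems \ref{thm:resolvent} and \ref{thm:eigenvector} hold with $\xi=\kappa W$. The constants depend only on $K$, $\Lambda$ and $q$.
\end{thm}

Lemma F is proved in \S\ref{sec:fluctuations}. We prove the other assertions now.

The determinant of a principal submatrix of $X-\lambda$ is a nonzero polynomial in the diagonal entries, which have densities. So for fixed $\lambda$ all these submatrices are almost surely invertible. They remain invertible when absorbers are added: taking imaginary parts shows that a null vector would vanish at the absorbing sites.

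\begin{proof}[Proof of Lemma W]
By the Schur complement formula, $(sG_{\{x,y\}})^{-1}=:\Gamma$ is the sum of the diagonal matrix with entries $v_x,v_y$ and a Hermitian matrix independent of these variables. The probability that $\Gamma$ has an eigenvalue in $(-1/\tau,1/\tau)$ is at most $\frac2\tau\E\Im\tr(\Gamma-\im/\tau)^{-1}$. A diagonal entry of $(\Gamma-\im/\tau)^{-1}$ has the form $(v_a-\gamma)^{-1}$, with $\gamma$ independent of $v_a$ and $\Im\gamma>0$. Its imaginary part therefore has mean at most $\pi K$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:resolvent}]
By Lemma W, $\E(s\norm{G_{\{x,y\}}})^q$ is bounded for every $q<1$, which settles the case $x=y$. For $x\ne y$, the submatrix of $L^{-1}$ on $\{x,y\}$ is $(G_{\{x,y\}}^{-1}-\im s)^{-1}$. The formula for the inverse of a $2\times2$ matrix gives
\[
G(y,x)=L^{-1}(y,x)\det(1-\im sG_{\{x,y\}}).
\]
Hence $2s|G(x,y)|\le T^{1/2}(1+s\norm{G_{\{x,y\}}})^2$ by \eqref{eq:T}. H\"older's inequality and the two lemmas yield
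\[
\E(s|G(x,y)|)^{1/4}\le\big(\E T^{1/2}\big)^{1/4}\big(\E(1+s\norm{G_{\{x,y\}}})^{2/3}\big)^{3/4}\le C\e^{-c|x-y|/\xi}.
\]
Smaller $q$ follow from Jensen's inequality. For larger $q$, interpolate with the bounded moment of order $(1+q)/2$.
\end{proof}

\begin{proof}[Proof of simplicity and of \eqref{eq:eigenvector}]
The discriminant of the characteristic polynomial of $X$ is a polynomial in the diagonal entries. It is nonzero when these are widely separated, so the spectrum is almost surely simple.

The bound \eqref{eq:eigenvector} is trivial for $x=y$. For $x\neq y$, let $X'$ be $X$ with row and column $x$ removed, and let $\mathbf b$ be column $x$ without its diagonal entry. Put
\[
\theta(\lambda)=\lambda+\ip{\mathbf b,(X'-\lambda)^{-1}\mathbf b},\qquad R(\lambda)=-\big((X'-\lambda)^{-1}\mathbf b\big)(y).
\]
Neither depends on $X_{xx}$, and $G(y,x)=R(\lambda)/(X_{xx}-\theta(\lambda))$.

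Suppose $\varphi_j(x)\ne0$. Then $\lambda_j$ is not an eigenvalue of $X'$, because a corresponding eigenvector would be orthogonal to $\mathbf b$ and would give a second eigenvector of $X$. The eigenvalue equation now gives
\[
X_{xx}=\theta(\lambda_j),\qquad |\varphi_j(x)|^2=1/\theta'(\lambda_j),\qquad \varphi_j(y)=R(\lambda_j)\varphi_j(x).
\]
Let $Q(x,y)=\sum_{|\lambda_j|\le\Lambda}|\varphi_j(x)|^{3/2}|\varphi_j(y)|^{1/2}$. Write $\rho$ for the density of $X_{xx}$ and $\E_x$ for the average over this entry. Changing variables on each branch of $\theta$,
\[
\E_xQ(x,y)=\int_{-\Lambda}^\Lambda\rho(\theta(\lambda))\,|R(\lambda)|^{1/2}\,\di\lambda .
\]
By Assumption \ref{ass:1} and Jensen's inequality,
\[
\rho(\theta)\le Ks^{-1/2}(s+|\theta-A_{xx}|)^{-1/2}\le Cs^{-1/2}\,\E_x|X_{xx}-\theta|^{-1/2}.
\]
Therefore $\E Q(x,y)\le Cs^{-1/2}\int_{-\Lambda}^\Lambda\E|G(y,x)|^{1/2}\di\lambda\le Cs^{-1}\e^{-c|x-y|/\xi}$. The sum in \eqref{eq:eigenvector} is at most $\frac12(Q(x,y)+Q(y,x))$.
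\end{proof}

\section{Reflection}\label{sec:reflection}

This section is deterministic. Fix $k$ such that $x$ lies to the left of $B_k$ and $y$ lies to its right, and let $\Omega=B_k\cup B_{k+1}$. The subscripts $<k$, $\le k$ and $\ge k$ denote restriction to the corresponding blocks. Assume that $\lambda$ is not an eigenvalue of $X_{<k}$.

For $0<\eta\le1$ let $L_\eta=L-\im\eta P_{\ge k}$, where $P_{\ge k}$ is the projection on $B_k\cup\dots\cup B_n$, and define $r_\eta$ from $L_\eta$ as in \eqref{eq:r}. The block $L_{<k}$ is invertible and its inverse has nonnegative imaginary part. Its Schur complement in $L_\eta$ is therefore $X_{\ge k}-\mathcal K$, where $\Im\mathcal K\ge\eta$ and $\mathcal K$ does not depend on $X_{\ge k}$. Hence $L_\eta$ is invertible, with an inverse bounded uniformly in $X_{\ge k}$, and each power $r_\eta^m$ is a resolvent function of the submatrix $M$ of any bond in $\Omega$. The computation leading to \eqref{eq:T} gives $|r_\eta|\le1$.

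For $a,b\in\Omega$, let $\partial_{ab}$ be $\partial_z$ for the ordered bond $(a,b)$ if $a\ne b$, and $\partial/\partial X_{aa}$ if $a=b$.

\begin{lem}\label{lem:direction}
There are a number $r_0$ with $|r_0|\le1$ and vectors $u,u'$ of norm one supported in $B_k$, all depending only on the rows of $X$ to the left of $B_k$ and not on $\eta$, with the following property. Put $t^2=1-|r_0|^2$ and, for $a,b\in\Omega$,
\begin{equation}\label{eq:f}
\begin{aligned}
f_b&=(\lambda+\im+\im\eta)u_b-\sum_{d\in B_k}u_dX_{db},\\
f'_a&=(\lambda+\im+\im\eta)u'_a-\sum_{d\in B_k}X_{ad}u'_d .
\end{aligned}
\end{equation}
If $t=0$, then $r_\eta=r_0$. If $t>0$, then $\mathcal D=\sum_{a,b\in\Omega}f'_af_b\,\partial_{ab}$ satisfies
\begin{equation}\label{eq:direction}
\mathcal D\,r_\eta=-2\im\,t^{-2}(1-\bar r_0r_\eta)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $H_0$ be $(X-\lambda)_{\le k}$ with its last diagonal block replaced by zero. Define $J:\C\oplus\C^{B_k}\to\C^{B_1\cup\dots\cup B_k}$ by $J(w_0,w)=\sqrt s\,w_0\mathbf e_x+w$, and put
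\[
L_0=H_0-\im JJ^\dagger,\qquad S=1+2\im J^\dagger L_0^{-1}J .
\]
A null vector of $L_0$ would vanish at $x$ and on $B_k$, and would thus be a null vector of $X_{<k}-\lambda$. So $L_0$ is invertible. The identity $L_0^{-1}-(L_0^{-1})^\dagger=2\im(L_0^{-1})^\dagger JJ^\dagger L_0^{-1}$ shows that $S$ is unitary. Write its first column as $S(1,0)=(r_0,t\bar u)$, with $t\ge0$ and $\norm u=1$.

Let $\Psi=\sqrt s\,L_\eta^{-1}\mathbf e_x$, let $\Psi_k$ be its restriction to $B_k$, and define $\Phi\in\C^{B_k}$ by
\[
\Phi(d)=\sum_{b\in\Omega}X_{db}\Psi(b)-(\lambda+\im\eta)\Psi(d).
\]
The equations $L_\eta\Psi=\sqrt s\,\mathbf e_x$ on the first $k$ blocks say exactly that
\[
L_0\Psi_{\le k}=J(1,-\Phi-\im\Psi_k).
\]
Consequently
\[
S(1,-\Phi-\im\Psi_k)=(1,-\Phi-\im\Psi_k)+2\im J^\dagger\Psi_{\le k}=(r_\eta,-\Phi+\im\Psi_k).
\]
Take the inner product with $S(1,0)$. By unitarity,
\begin{equation}\label{eq:flux}
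1-\bar r_0r_\eta=t\sum_{d\in B_k}u_d\big(\im\Psi(d)-\Phi(d)\big)=t\sum_{b\in\Omega}f_b\Psi(b).
\end{equation}
This proves the assertion for $t=0$.

Now repeat the argument for the transpose of $X$. The matrices $L_\eta$ and $S$ are replaced by their transposes, so $r_\eta$, $r_0$ and $t$ do not change. We obtain a unit vector $u'$ such that
\begin{equation}\label{eq:flux'}
1-\bar r_0r_\eta=t\sum_{a\in\Omega}f'_a\Psi'(a),\qquad\Psi'(a)=\sqrt s\,L_\eta^{-1}(x,a).
\end{equation}
Differentiating the inverse gives $\partial_{ab}r_\eta=-2\im\Psi'(a)\Psi(b)$. This also holds in the real case, by our convention for $\partial_z$, since there $\Psi'=\Psi$. Multiplying \eqref{eq:flux} by \eqref{eq:flux'} gives \eqref{eq:direction}.
\end{proof}

\section{Fluctuations}\label{sec:fluctuations}

Keep the setting of \S\ref{sec:reflection}, with $|\lambda|\le\Lambda$, and write $\E'=\E(\,\cdot\mid\F_{k-1})$. Under $\E'$ the quantities $r_0,t,u,u'$ are constants, while the entries of $X_{\ge k}$ have their original law. Note that any two distinct sites of $\Omega$ form a bond.

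\begin{lem}\label{lem:parts}
There is an $\F_{k+1}$-measurable random variable $Z$ with $\E'Z=0$ and $\E'|Z|^2\le C\kappa$ such that
\[
\E'(\mathcal D\,r_\eta^m)=\E'(Z\,r_\eta^m)\qquad\text{for all }m\ge1.
\]
The constant $C$ depends only on $K$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $\alpha_b=\E'f_b$ and $\alpha'_a=\E'f'_a$. These are given by \eqref{eq:f} with $A$ in place of $X$, so $\norm\alpha,\norm{\alpha'}\le C$. Put
\[
\omega_a=|\alpha_a|^2+|\alpha'_a|^2+|u_a|^2+|u'_a|^2+W^{-1},\qquad\text{so that}\quad\sum_{a\in\Omega}\omega_a\le C .
\]

Consider first $a\ne b$. In the variables $(v,v',z)$ of this bond,
\[
f'_a=\gamma'-u'_av-u'_bz,\qquad f_b=\gamma-u_bv'-u_az,
\]
where
\[
\gamma'=\alpha'_a-\sum_{d\ne a,b}U_{ad}u'_d,\qquad\gamma=\alpha_b-\sum_{d\ne a,b}u_dU_{db}.
\]
The variables $\gamma$, $\gamma'$ and $M$ are independent, with $\E'|\gamma'|^2\le C\omega_a$ and $\E'|\gamma|^2\le C\omega_b$. Expand $f'_af_b=\sum_P\gamma_PP$ in the monomials of Assumption \ref{ass:2}(2), and set $Z_{ab}=\sum_P\gamma_P\zeta_P$. Applying that assumption with all entries outside $M$ fixed gives
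\begin{equation}\label{eq:oneterm}
\E'(f'_af_b\,\partial_{ab}r_\eta^m)=\E'(Z_{ab}\,r_\eta^m).
\end{equation}
If $z$ does not divide $P$, then $\E'|\gamma_P|^2\le C\omega_a\omega_b$. In every case $\E'|\gamma_P|^2\le C(\omega_a+\omega_b)$. Since $\Omega$ has $2W$ sites,
\begin{equation}\label{eq:sumsquares}
\sum_{a\ne b}\E'|Z_{ab}|^2\le C\sum_{a\ne b}\Big(\kappa\,\omega_a\omega_b+\frac\kappa W(\omega_a+\omega_b)\Big)\le C\kappa .
\end{equation}

The $Z_{ab}$ are almost orthogonal. To see this, condition on the diagonal of $X$. Then $Z_{ab}$ is a linear combination of products of one, two or three independent centered factors attached to distinct bonds, one of which is $\{a,b\}$. Collecting the products that involve the same set $I$ of bonds, write $Z_{ab}=\sum_IZ_{ab,I}$. Terms with different $I$ are orthogonal, and a given $I$ arises from at most six ordered pairs $(a,b)$. Hence
\[
\E'\Big|\sum_{a\ne b}Z_{ab}\Big|^2=\sum_I\E'\Big|\sum_{a\ne b}Z_{ab,I}\Big|^2\le6\sum_{a\ne b}\E'|Z_{ab}|^2\le C\kappa .
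\]

For $a=b$ write $f'_af_a=(\gamma'-u'_aU_{aa})(\gamma-u_aU_{aa})$, where now $\gamma,\gamma'$ contain the sums over $d\ne a$. The moment bounds of Assumption \ref{ass:1} give
\[
\E'|\gamma|^4\le C(|\alpha_a|^4+W^{-1})\le C\omega_a,
\]
and likewise for $\gamma'$. Define $Z_{aa}$ as before, using Assumption \ref{ass:2}(1). Then \eqref{eq:oneterm} holds and $\E'|Z_{aa}|^2\le C\kappa\,\omega_a$. Given the off-diagonal entries, the $Z_{aa}$ are independent and centered, so $\E'|\sum_aZ_{aa}|^2\le C\kappa$. The lemma follows with $Z=\sum_{a,b\in\Omega}Z_{ab}$.
\end{proof}

\begin{prop}\label{prop:contraction}
If $x$ lies to the left of $B_k$ and $y$ to its right, then almost surely
\[
\E(\mathcal E_{k+1}\mid\F_{k-1})\le(1-c/\kappa)\,\mathcal E_{k-1}.
\]
\end{prop}

\begin{proof}
As $\eta\to0$ we have $r_\eta\to r$ almost surely. If $t=0$, then $r=r_0$ is unimodular and determined by $\F_{k-1}$, so both sides vanish. Suppose $t>0$. Put
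\begin{gather*}
a_m=\E'r^m,\qquad V_m=\E'\big|\E(r^m\mid\F_{k+1})-a_m\big|^2,\\
e_m=\E'\big(r^{m-1}(1-\bar r_0r)^2\big)=a_{m-1}-2\bar r_0a_m+\bar r_0^{\,2}a_{m+1}.
\end{gather*}
By Lemmas \ref{lem:direction} and \ref{lem:parts},
\[
-2\im\,m\,t^{-2}\,\E'\big(r_\eta^{m-1}(1-\bar r_0r_\eta)^2\big)
=\E'\Big(Z\big[\E(r_\eta^m\mid\F_{k+1})-\E'r_\eta^m\big]\Big).
\]
Apply the Cauchy--Schwarz inequality, and then let $\eta\to0$ by bounded convergence. This gives $m^2t^{-4}|e_m|^2\le C\kappa V_m$. By orthogonality of martingale increments,
\[
\mathcal E_{k-1}-\E'\mathcal E_{k+1}=\sum_{m\ge1}m^{-3/2}V_m\ge\frac c\kappa\,t^{-4}\sum_{m\ge1}m^{1/2}|e_m|^2 .
\]
By Lemma \ref{lem:differences} of the appendix, the right side is at least $c\,\mathcal E_{k-1}/\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma F]
The assumptions are unchanged if the order of the sites is reversed. So let $x\in B_i$ and $y\in B_j$ with $i\le j$, and put $l=\lfloor(j-i)/2\rfloor$. Since $\mathcal E_i\le\sum m^{-3/2}$, Proposition \ref{prop:contraction} with $k=i+1,i+3,\ldots,i+2l-1$ gives
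\[
\E\,\mathcal E_{i+2l}\le C\e^{-cl/\kappa}\le C\e^{-c|x-y|/(\kappa W)}.
\]
On the other hand, Jensen's inequality and $|r|^2=1-T$ give
\[
\E\,\mathcal E_{i+2l}\ge\E\sum_{m\ge1}m^{-3/2}\big(1-(1-T)^m\big)\ge c\,\E\,T^{1/2},
\]
where in the last step we keep only the terms with $m\ge1/T$.
\end{proof}

This completes the proof of Theorem \ref{thm:band}.

\section{Ensembles}\label{sec:ensembles}

We return to \eqref{eq:model}. For both (G) and (P), Assumption \ref{ass:1} follows from \eqref{eq:size} after enlarging $K$. To check Assumption \ref{ass:2} we first work with the entries of $Y$, and restore the factor $s$ in \S\ref{sec:summary}.

Let $h$ be the density of $v_a$. For a diagonal entry take $\zeta_P=-(Ph)'/h$, which has finite second moment. For a bond, the law of $(v,v',z)$ is
\[
\mu=h\otimes h\otimes\nu_p,\qquad\nu_p=(1-p)\delta_0+p\nu,
\]
where $\nu$ is the law of $g_{ab}$ or of its conjugate. The absolutely continuous part of $\mu$ has a density $\rho\ge p\phi$. Here $\phi$ is the standard Gaussian density on $\R^2\times\C$ in case (G), and $\phi=c(\ip v\ip{v'}\ip z)^{-\beta}$ in case (P).

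\begin{prop}\label{prop:smoothing}
For each monomial $P$ in Assumption \ref{ass:2}(2) there is an integrable function $\vartheta(v,v',z)$ such that
\begin{equation}\label{eq:smoothing}
\int P\,\partial_zF\,\di\mu=\int\vartheta\,\partial_zF\,\di v\,\di v'\,\di z
\end{equation}
for all resolvent functions $F$, and whose weak derivative $\partial_z\vartheta$ satisfies
\begin{equation}\label{eq:fisher}
\int\frac{|\partial_z\vartheta|^2}{\phi}\le\begin{cases}Cp^2&\text{if $z$ divides $P$},\\ C&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}

The next two subsections prove this for (G) and (P) respectively.

\subsection{Gaussian entries and the wave equation}
Let $\Box=\partial_v\partial_{v'}-\partial_z\partial_{\bar z}$. This is the wave operator on the four dimensional space of Hermitian $2\times2$ matrices.

\begin{lem}\label{lem:wave}
In the complex case every resolvent function satisfies $\Box^2F=0$.
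\end{lem}

\begin{proof}
For $\Delta=vv'-z\bar z$ we compute
\[
\Box\Delta^{-1}=\Big(\frac{2vv'}{\Delta^3}-\frac1{\Delta^2}\Big)-\Big(\frac{2z\bar z}{\Delta^3}+\frac1{\Delta^2}\Big)=0 .
\]
Each entry of $M^{-1}$ is $\ell/\Delta$ with $\ell$ linear. Thus $\Box(\ell/\Delta)$ is a first order derivative of $\Delta^{-1}$ with constant coefficients, and $\Box^2M^{-1}=0$. This is a rational identity in the four entries, so it also holds for $(M-\Sigma)^{-1}$, with $\Sigma$ any complex $2\times2$ matrix.

By the Schur complement formula, $g=\ip{\alpha,(M\oplus0-\mathcal K)^{-1}\alpha'}$ is an affine function of such an inverse, provided that the block of $\mathcal K$ complementary to $M$ is invertible. By continuity, $\Box^2g=0$ for every complex $\mathcal K$, wherever $g$ is defined. Replacing $\mathcal K$ by $\mathcal K+\epsilon\,\alpha'\alpha^\dagger$ replaces $g$ by $g/(1-\epsilon g)$. Expanding in $\epsilon$ gives $\Box^2g^m=0$ for every $m$.
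\end{proof}

For $0<\tau<1$ let $\phi_\tau$ be the centered Gaussian density under which $v$ and $v'$ have variance one and covariance $-\tau$, while $z$ is an independent rotation invariant complex Gaussian with $\E|z|^2=\tau$. As $\tau\to0$ these laws converge weakly to $\mu_0=h\otimes h\otimes\delta_0$. If $F$ and its derivatives are bounded, differentiating with respect to the covariance gives
\[
\frac{\di}{\di\tau}\int F\phi_\tau=-\int(\Box F)\,\phi_\tau .
\]
If also $\Box^2F=0$, then $\int F\phi_\tau$ is an affine function of $\tau$, and so
\begin{equation}\label{eq:atom}
\int F\,\di\mu_0=\int F\,(2\phi_{1/8}-\phi_{1/4}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:smoothing} for \textup{(G)}]
Here $\mu=(1-p)\mu_0+p\phi$. If $z$ divides $P$, the atom contributes nothing, and we take $\vartheta=pP\phi$. Otherwise $P\in\{1,v,v',vv'\}$, and Gaussian integration by parts gives
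\[
\int P\,\partial_zF\,\di\mu_0=\int P(\partial_v,\partial_{v'})\,\partial_zF\,\di\mu_0 .
\]
The last integrand is annihilated by $\Box^2$, so \eqref{eq:atom} applies to it. Thus \eqref{eq:smoothing} holds with
\[
\vartheta=pP\phi+(1-p)\,P(-\partial_v,-\partial_{v'})\,(2\phi_{1/8}-\phi_{1/4}).
\]
For $\tau\le1/4$ the covariance matrix of $\phi_\tau$ is at most $5/4$ times that of $\phi$. Hence $\phi_\tau^2/\phi$ has Gaussian decay, which gives \eqref{eq:fisher}.
\end{proof}

\subsection{Entries with power law tails}

\begin{proof}[Proof of Proposition \ref{prop:smoothing} for \textup{(P)}]
Let $D$ be the real dimension of the space of matrices $M$, so $D=4$ in the complex case and $D=3$ in the real case. A resolvent function extends to a holomorphic function of $M+\im M'$, with $M,M'$ in this space, near the set $M'\le0$. On that set it and its derivatives are bounded.

If $f$ is bounded and holomorphic on the closed lower half plane, Cauchy's formula gives
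\[
f(-\im)=\int_\R f(m)\theta(m)\,\di m,\qquad\theta(m)=-\frac{\exp(\sqrt2-\sqrt{1+\im m}\,)}{2\pi\im\,(m+\im)},
\]
and $\theta$ is a Schwartz function. The identity matrix lies in the interior of the positive cone, so there is a basis $E_1,\ldots,E_D$ of positive definite matrices with sum equal to the identity. Applying Cauchy's formula in each direction $E_j$, we obtain a Schwartz function $\Theta$ on the space of matrices $M$ such that
\begin{equation}\label{eq:tube}
\partial_zF(M-\im\epsilon)=\int\partial_zF(M+M')\,\Theta_\epsilon(M')\,\di M',
\end{equation}
where $\Theta_\epsilon(M')=\epsilon^{-D}\Theta(M'/\epsilon)$.

Next apply Taylor's formula
\[
f(0)=\sum_{j=0}^3\frac{(-1)^j}{j!}f^{(j)}(1)+\frac16\int_0^1\epsilon^3f^{(4)}(\epsilon)\,\di\epsilon
\]
to $f(\epsilon)=\partial_zF(M-\im\epsilon)$, and integrate against $P\mu$. Here $\di/\di\epsilon$ acts as $-\im(\partial_v+\partial_{v'})$. Since $\mu$ is $C^4$ in $v$ and $v'$, these derivatives can be moved onto the measure. Put $\mu_j=(-\im)^j(\partial_v+\partial_{v'})^j(P\mu)$. By \eqref{eq:tube}, equation \eqref{eq:smoothing} holds with
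\[
\vartheta=\sum_{j=0}^3\frac1{j!}\,\Theta_1*\mu_j+\frac16\int_0^1\epsilon^3\,\Theta_\epsilon*\mu_4\,\di\epsilon .
\]

It remains to estimate $\partial_z\vartheta$. If $z^l$, $l\le2$, is the power of $z$ in $P$, then
\[
|\mu_j|\le C(\ip v\ip{v'})^{1-\beta}\,\di v\,\di v'\,|z|^l\,\nu_p(\di z).
\]
For $\epsilon\le1$ and any $R$,
\[
\epsilon^3|\partial_z\Theta_\epsilon|\le C_R\,\epsilon^{-2}\ip{v/\epsilon}^{-R}\ip{v'/\epsilon}^{-R}\ip z^{-R}.
\]
The measure $\nu_p$ gives mass at most $C\ip z^{-\beta}$ to the unit ball about $z$. Taking $R$ large, we find
\[
|\partial_z\vartheta|\le C(\ip v\ip{v'})^{1-\beta}\ip z^{2-\beta}.
\]
If $l\ge1$ there is an additional factor $p$, because then $|z|^l\nu_p=p|z|^l\nu$. Since $\beta>6$, this gives \eqref{eq:fisher}.
\end{proof}

\subsection{Summary}\label{sec:summary}

\begin{proof}[Proof of Theorems \ref{thm:resolvent} and \ref{thm:eigenvector}]
With $\vartheta$ from Proposition \ref{prop:smoothing}, set $\zeta_P=0$ when $z$ lies in a Lebesgue null set carrying the singular part of $\nu_p$, and $\zeta_P=-\partial_z\vartheta/\rho$ otherwise. By \eqref{eq:fisher}, $\partial_z\vartheta$ is integrable. Integrating by parts in \eqref{eq:smoothing} gives $\E(P\,\partial_zF)=\E(\zeta_PF)$. Since $\int\partial_z\vartheta\,\di z=0$ for almost every $(v,v')$, we have $\E(\zeta_P\mid v,v')=0$. Since $\rho\ge p\phi$, we have $\E|\zeta_P|^2\le C/p$, and $\E|\zeta_P|^2\le Cp$ if $z$ divides $P$.

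The class of resolvent functions is invariant under dilations of $M$. Passing from $Y$ to $U=sY$ multiplies each $\zeta_P$, for sites as well as bonds, by $s^{\deg P-1}$. As $s\le K$, all the second moments are then at most $C/(ps^2)$, and those with $z$ dividing $P$ are at most $C$. By \eqref{eq:size}, $1/(ps^2)\ge W/K$. Assumption \ref{ass:2} therefore holds with $\kappa=C'/(ps^2)$ for a sufficiently large constant $C'$, and Theorem \ref{thm:band} applies.
\end{proof}

\appendix
\section{A lemma on second differences}

A sequence that starts at $1$ and decays geometrically cannot have small second differences. The following quantitative form of this fact was used in Proposition \ref{prop:contraction}.

\begin{lem}\label{lem:differences}
Let $|r_0|<1$ and $t=(1-|r_0|^2)^{1/2}$. Let $a_0=1$ and $|a_m|\le1$ for all $m$, and put $e_m=a_{m-1}-2\bar r_0a_m+\bar r_0^{\,2}a_{m+1}$. Then, with an absolute constant $C$,
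\[
\sum_{m\ge1}m^{-3/2}(1-|a_m|^2)\le C\Gamma,\qquad\text{where}\quad\Gamma=t^{-4}\sum_{m\ge1}m^{1/2}|e_m|^2 .
\]
\end{lem}

\begin{proof}
The sequence $b_m=\bar r_0^{\,m}a_m$ starts at $b_0=1$ and tends to zero geometrically. Its second differences are $b_{m-1}-2b_m+b_{m+1}=\bar r_0^{\,m-1}e_m$. Summing twice,
\begin{equation}\label{eq:twice}
1-b_l=\sum_{m\ge1}\min(l,m)\,\bar r_0^{\,m-1}e_m .
\end{equation}
For $\sigma\in\{\frac12,1\}$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\begin{aligned}
\sum_{m\ge1}m^\sigma|r_0|^{m-1}|e_m|&\le t^2\Gamma^{1/2}\Big(\sum_{m\ge1}m^{2\sigma-1/2}(1-t^2)^{m-1}\Big)^{1/2}\\
&\le C\,t^{3/2-2\sigma}\,\Gamma^{1/2}.
\end{aligned}
\end{equation}
Letting $l\to\infty$ in \eqref{eq:twice} and using \eqref{eq:CS} with $\sigma=1$, we obtain $t\le C\Gamma$.

Next, $1-|a_l|^2\le1-|b_l|^2\le2|1-b_l|$, and $\sum_{l\ge1}l^{-3/2}\min(l,m)\le Cm^{1/2}$. Hence \eqref{eq:twice} and \eqref{eq:CS} with $\sigma=\frac12$ give
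\[
\sum_{l\ge1}l^{-3/2}(1-|a_l|^2)\le C\sum_{m\ge1}m^{1/2}|r_0|^{m-1}|e_m|\le C(t\Gamma)^{1/2}\le C\Gamma.\qedhere
\]
\end{proof}

\end{document}
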